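# The Schur product criterion without unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Palcoux and Wu proved that the Grothendieck ring of a unitary fusion category satisfies a positivity condition, the Schur product criterion. We prove this criterion, and its completely positive refinement, for every pseudo-unitary fusion category. For fusion rings of integer Frobenius–Perron dimension it is therefore an obstruction to every complex categorification. Conversely, a spherical fusion category that satisfies the refined inequality with its categorical dimensions is pseudo-unitary. The proof replaces the unitary structure by Hodge metrics on conformal blocks.

## 1. Introduction

Let $K$ be a fusion ring with basis $x_1=1,\dots,x_r$ and Frobenius–Perron dimensions $d_i$, and let $D=\sum_i d_i^2$. The algebra $K_{\mathbb C}=K\otimes\mathbb C$ is a C\*-algebra with $x_i^*=x_{i^*}$ and faithful trace $\tau(x_i)=\delta_{i1}$. Put
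$$\Pi_n=\sum_i d_i^{\,2-n}\,x_i^{\otimes n}\in K_{\mathbb C}^{\otimes n}.$$

### Previous results

Suppose that $K$ is the Grothendieck ring of a **unitary** fusion category.

* Liu, Palcoux and Wu [LPW, Proposition 8.3] proved that $\Pi_3$ is nonnegative on product vectors. This is the *Schur product criterion*. For commutative $K$ it says that
$$\sum_i \frac{\rho_1(x_i)\rho_2(x_i)\rho_3(x_i)}{d_i}\ge0$$
for all characters $\rho_1,\rho_2,\rho_3$. Etingof, Nikshych and Ostrik gave another proof [ENO21].
* Huang, Liu, Palcoux and Wu [HLPW] strengthened this to $\Pi_n\ge0$ for all $n$. These *primary criteria* are the strongest known form of the result.
* Lim [Lim] recently found an additional inequality of Minkowski type.

All these results assume unitarity. For integral fusion rings, which are their main application, they leave non-unitary categorifications open.

### New results

A complex fusion category is *pseudo-unitary* if its global dimension equals $D$. It then has a spherical structure with $\dim X_i=d_i$. Every fusion category with $D\in\mathbb Z$ is pseudo-unitary [ENO05, Propositions 8.23, 8.24].

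**Theorem A.** *The Grothendieck ring of every pseudo-unitary fusion category satisfies $\Pi_n\ge0$ for all $n\ge1$.*

For the inequality written with categorical dimensions, the hypothesis cannot be weakened further.

**Theorem B.** *A spherical fusion category over $\mathbb C$, with simple objects $X_i$, satisfies $\sum_i(\dim X_i)^{-1}x_i^{\otimes3}\ge0$ if and only if it is pseudo-unitary.*

**Corollary C.** *Let $K$ be a fusion ring with $D\in\mathbb Z$ that has a complex categorification, for example the representation ring of a semisimple complex Hopf algebra. Then $K$ satisfies all the primary criteria. The Schur product property, Young's inequality and the sum-set estimate of [LPW] hold on its dual.*

**Corollary D.** *Let $\mathcal C$ be a non-pointed simple integral complex fusion category of Frobenius type, with rank at most $8$ and $D\le20000$. Then $\mathcal C$ has the Grothendieck ring of $\mathrm{Rep}(\mathrm{PSL}(2,q))$ for some $q\in\{4,7,9,11\}$.*

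Corollary D removes the unitarity hypothesis from [LPRV, Theorem 1.2], and uses the same computer census.

We do not prove that pseudo-unitary categories are unitary. To our knowledge that question (see [EGNO, Remark 9.4.7]) is open even for semisimple Hopf algebras. We also make no claim about Lim's inequality.

### Method

The one deep input is the theorem, from Godfard's preprints [G1, G2], that conformal blocks carry Hodge structures compatible with gluing (§2). That theorem does not make the polarizations compatible with gluing, so we construct compatible ones in §3.

This gives inner products on the fusion spaces of the Drinfeld center. The associator need not be unitary for them, but it behaves like a unitary on braid-invariant vectors. Hence the adjoint of a commutative algebra is a coalgebra. In §§4–5 we use pseudo-unitarity to show that, for the canonical Lagrangian algebra and a suitable metric, this coalgebra is the Frobenius coalgebra. Theorem A follows.

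**Conventions.** Monoidal categories are strict. Sesquilinear forms are linear in the first variable. $B_n$ and $P_n$ are the braid and pure braid groups. An algebra $A$ is *connected* if $\mathrm{Hom}(\mathbf 1,A)=\mathbb C$.

## 2. The input from Hodge theory

Let $\mathcal B$ be a braided fusion category. Let $\Lambda\ni\mathbf 1$ be a set of representatives of its simple objects, and let $a^\vee\in\Lambda$ represent the dual of $a$. For labels in $\Lambda$ put
$$V(b;\mathbf a)=V(b;a_1,\dots,a_n)=\mathrm{Hom}(b,a_1\otimes\dots\otimes a_n).$$
A bracketing $T$ of the $n$ factors decomposes this space as a direct sum of tensor products of spaces $V(z;x,y)$. For $n=3$ we write $s$ for the bracketing $(a_1a_2)a_3$ and $t$ for $a_1(a_2a_3)$.

The representation of $P_n$ on $V(b;\mathbf a)$ defines a flat bundle $\mathcal V(b;\mathbf a)$ on a smooth proper Deligne–Mumford stack with coarse space $\overline M_{0,n+1}$. These bundles come with three kinds of isomorphisms:

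* gluing isomorphisms on boundary strata, given by composition of morphisms;
* vacuum isomorphisms, which forget a label $\mathbf 1$;
* permutation isomorphisms.

Together they form the *braided functor* of $\mathcal B$ in the sense of [G1].

**Theorem 2.1** (Godfard; existence theorem in [G1, §1.3], which uses [G2]). *The bundles $\mathcal V(b;\mathbf a)$ carry polarizable complex variations of Hodge structure, with bidegrees in $\mathbb Q^2$, such that all gluing, vacuum and permutation isomorphisms preserve the Hodge decompositions.*

We use only the following consequence.

**Proposition 2.2.** *There are invertible operators $C$ on the spaces $V(c;a,b)$, and sesquilinear forms $h$ on all the spaces $V(b;\mathbf a)$, with the properties below. Here $C_T$ is the operator on $V(b;\mathbf a)$ that acts by $C$ on every factor of the decomposition given by $T$. For $n=1$ it is the identity.*

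* **(H1)** *$C$ commutes with the braiding, and is the identity on $V(a;\mathbf 1,a)$ and $V(a;a,\mathbf 1)$.*
* **(H2)** *$h(\beta\xi,\beta\eta)=h(\xi,\eta)$ for all $\beta\in B_n$, and $h(C_T\xi,\xi)>0$ for all $T$ and all $\xi\neq0$.*
* **(H3)** *For $n=3$, the operator $C_s^{-1}C_t$ fixes all $P_3$-invariant vectors and all $P_3$-invariant linear functionals.*

*Proof.* On every fibre let $C$ act by $e^{i\pi p}$ in bidegree $(p,q)$. Compatibility with the permutation and vacuum isomorphisms gives (H1).

A bracketing $T$ determines a maximally degenerate curve. Parallel transport through real configurations $z_1<\dots<z_n$ identifies the fibre at this curve with $V(b;\mathbf a)$. By compatibility with gluing, $C$ acts on this fibre as $C_T$.

Each variation is a direct sum of subvariations on which $p$ is constant modulo $\mathbb Z$. Choose a polarization on each summand and multiply it by a suitable constant phase. This gives a flat sesquilinear form $h$ with $h(C\xi,\xi)>0$ for nonzero $\xi$ in every fibre. Pullback by a permutation isomorphism preserves these properties. Summing the pullbacks over the symmetric group gives (H2).

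For (H3), an invariant vector $\xi$ extends to a global flat section. By the theorem of the fixed part ([Gr, §7], [De, §1]), the Hodge components of a global flat section are flat. We apply that theorem after pullback to a smooth projective curve covering the base. Hence $C_s\xi=C_t\xi$. The same argument for the dual variation gives $\phi\circ C_s^{-1}=\phi\circ C_t^{-1}$ for every invariant functional $\phi$. ∎

## 3. Polarizations compatible with gluing

Inner products on the spaces $V(c;a,b)$ induce, for each bracketing $T$, an inner product $\langle\ ,\ \rangle_T$ on $V(b;\mathbf a)$, by tensor products and orthogonal sums.

**Theorem 3.1.** *Let $\mathcal B$ be a modular category with $\dim=\mathrm{FPdim}$, and let $C$ be as in Proposition 2.2. There are positive definite inner products on the spaces $V(c;a,b)$, and braid-invariant sesquilinear forms $\mu$ on the spaces $V(b;\mathbf a)$, such that*
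$$\langle\xi,\eta\rangle_T=\mu(C_T\xi,\eta)\qquad\text{for every bracketing }T.\tag{1}$$
*The braidings $V(c;a,b)\to V(c;b,a)$ are unitary, and $\mathrm{id}_a$ has norm one in $V(a;\mathbf 1,a)$ and $V(a;a,\mathbf 1)$.*

We need two elementary lemmas. The second is in the style of the Krivine–Kadison–Dubois representation theorem.

**Lemma 3.2.** *Let $\Gamma\ne0$ be a closed convex cone containing no line, in a finite-dimensional real vector space. A commuting family of operators preserving $\Gamma$ has a common eigenvector in $\Gamma\setminus\{0\}$, with nonnegative eigenvalues.*

*Proof.* For one operator this is the Perron–Frobenius theorem for cones. If some member of the family is not scalar on the span of $\Gamma$, intersect $\Gamma$ with one of its eigenspaces that meets $\Gamma\setminus\{0\}$. The family preserves this smaller cone, and we induct on the dimension of the span. ∎

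**Lemma 3.3.** *Let $E$ be a commutative unital $\mathbb C$-algebra of at most countable dimension, with finitely many characters. Let $E_+\subset E$ contain $\mathbb R_{\ge0}$ and be closed under sums and products. If $-1\notin E_+$, then some character of $E$ maps $E_+$ into $\mathbb R_{\ge0}$.*

*Proof.* Since the dimension is countable, every maximal ideal has residue field $\mathbb C$. So for $y\in E$, the element $y-\lambda$ is invertible for all but finitely many $\lambda\in\mathbb C$. These uncountably many inverses are linearly dependent, so $y$ is algebraic over $\mathbb C$.

Suppose that for every character $\chi$ there is $y_\chi\in E_+$ with $\chi(y_\chi)\notin\mathbb R_{\ge0}$. The unital real algebra $E_0$ generated by the $y_\chi$ is finite-dimensional. The convex cone $E_+\cap E_0$ spans $E_0$ and is not all of $E_0$. Its dual cone is therefore nonzero, closed, and contains no line.

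Apply Lemma 3.2 to this dual cone and the transposes of multiplication by the $y_\chi$. The eigenvalues define a homomorphism $\chi_0:E_0\to\mathbb R$ that is nonnegative on every $y_\chi$. Since $E$ is integral over $E_0$, lying over extends $\chi_0$ to a character of $E$. This is a contradiction. ∎

*Proof of Theorem 3.1.* Let $\overline{\mathcal B}$ be the complex conjugate category and $\mathcal D=\mathcal B\boxtimes\overline{\mathcal B}$. Then $\mathcal D$ is modular with $\dim=\mathrm{FPdim}$. Put
$$Y_a=a\boxtimes\bar a,\qquad Y=\bigoplus_{a\in\Lambda}Y_a .$$
We have $(\dim Y)^2=\dim\mathcal D$ and
$$\mathrm{Hom}(Y_b,Y_{a_1}\otimes\dots\otimes Y_{a_n})=V(b;\mathbf a)\otimes\overline{V(b;\mathbf a)}.$$
The twists of $\mathcal B$ are roots of unity by Vafa's theorem, so $Y$ has trivial twist. We will construct a commutative algebra structure on $Y$ whose structure constants are the forms $\mu$.

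**Step 1: a ring with a positive cone.** Let
$$S=\bigoplus_{n\ge0}(Y^{\otimes n})_{B_n}$$
be the free commutative algebra on $Y$ in $\mathrm{Ind}(\mathcal D)$; the subscript denotes coinvariants. The twist of $Y^{\otimes n}$ is a braid, so $S$ has trivial twist. The ring $R=\mathrm{Hom}(\mathbf 1,S)$ is commutative and of countable dimension. It is graded by $\mathbb N^\Lambda$, by counting the occurrences of each label. (It is an analogue of the ring of components of Hurwitz spaces in [EVW].)

For $\xi\in V(\mathbf 1;\mathbf a)$ and a bracketing $T$, let $[\xi]_T\in R$ be the class of $C_T\xi\otimes\bar\xi$. By (H1),
$$[\xi]_T\,[\xi']_{T'}=[\xi\otimes\xi']_{(TT')}.$$
So the set $R_+$ of nonnegative linear combinations of $1$ and the $[\xi]_T$ is closed under products. By (H2), the forms $h$ define a linear functional on $R$ with
$$h(1)=1,\qquad h([\xi]_T)>0\quad(\xi\ne0).\tag{2}$$

For each $a\in\Lambda$, some tensor power $a^{\otimes N_a}$ with $N_a\geq 1$ contains $\mathbf 1$. Choose $0\ne\xi_a:\mathbf 1\to a^{\otimes N_a}$ and a bracketing $T_a$, and put $w_a=[\xi_a]_{T_a}$. For $a=\mathbf 1$ take $N_a=1$ and $\xi_a=\mathrm{id}$. Let
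$$E=R/(w_a-1:a\in\Lambda),$$
and let $E_+$ be the image of $R_+$.

We claim that $-1\notin E_+$. Suppose that $1+y$ lies in the ideal $(w_a-1:a\in\Lambda)$, with $y\in R_+$. Define a linear map from $R$ to its localization at all the $w_a$ as follows. An element $z$ of degree $(j_aN_a)_a$, with $j\in\mathbb N^\Lambda$, goes to $zw^{-j}$, where $w^j=\prod_a w_a^{j_a}$. Elements of all other degrees go to $0$. This map kills the ideal. Clearing denominators gives, for some large $l\in\mathbb N^\Lambda$,
$$w^l+\sum_jy_jw^{l-j}=0\quad\text{in }R,$$
where the $y_j\in R_+$ are homogeneous components of $y$. This contradicts (2).

**Step 2: every character of $E$ comes from an algebra structure on $Y$.** Let $\chi$ be a character of $R$ with $\chi(w_a)=1$ for all $a$. Regard it as a morphism $S\to\mathbf 1$ that vanishes on the nontrivial isotypic components. The left kernel of the pairing $S\otimes S\to S\to\mathbf 1$ is an ideal, by associativity and commutativity. Let $A$ be the quotient, with multiplication $\nu$ and $k$-fold multiplication $\nu_k$.

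The ideal contains $y-\chi(y)$ for every $y\in R$, and it does not contain $1$. So $A$ is connected, and the induced map $R\to\mathrm{Hom}(\mathbf 1,A)=\mathbb C$ is $\chi$. By construction, for every simple object $W$ the pairing
$$\mathrm{Hom}(W,A)\times\mathrm{Hom}(W^*,A)\to\mathbb C,\qquad(f,g)\mapsto\nu\,(f\otimes g)\,\mathrm{coev}_W\tag{3}$$
has zero left kernel.

We show that $A$ has finite length. Let $f_1,\dots,f_k:W\to A$ be linearly independent, and choose $g_1,\dots,g_k$ dual to them under (3). For a permutation $\sigma$ put
$$F_\sigma=\nu_k(f_{\sigma(1)}\otimes\dots\otimes f_{\sigma(k)}),\qquad G_\sigma=\nu_k(g_{\sigma(k)}\otimes\dots\otimes g_{\sigma(1)}).$$
Multiplying from the middle outwards gives
$$\nu\,(F_\sigma\otimes G_{\sigma'})\,\mathrm{coev}_{W^{\otimes k}}=\delta_{\sigma\sigma'}.$$
So the $F_\sigma$ are linearly independent. By commutativity, each $F_\sigma$ is $F_{\mathrm{id}}$ composed with a braid in $\mathrm{End}(W^{\otimes k})$. Hence
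$$k!\le\dim_{\mathbb C}\mathrm{End}(W^{\otimes k})\le\mathrm{FPdim}(W)^{2k},$$
which bounds $k$.

Thus $A$ is a connected commutative algebra in $\mathcal D$ with trivial twist, nondegenerate pairing and $\dim A>0$. By [KO, Theorems 3.3 and 4.5], the modules over such an algebra form a semisimple category, and its local modules form a modular category of global dimension $\dim\mathcal D/(\dim A)^2$. The first fact says that $A$ is separable [DMNO, Proposition 2.7]. The second gives $\dim A\le\dim Y$, since global dimensions are at least $1$.

Each map $Y_a\to A$ is nonzero, because $w_a$ maps to $1$. The $Y_a$ are pairwise non-isomorphic simple objects, so $Y\to A$ is injective. By the dimension bound it is an isomorphism.

We obtain a separable commutative multiplication $\nu$ on $Y$. Its unit is the inclusion of $Y_{\mathbf 1}$, because $\chi(w_{\mathbf 1})=1$. It determines $\chi$, since $\chi$ sends the class of $y:\mathbf 1\to Y^{\otimes n}$ to $\nu_n\circ y$.

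**Step 3: $E$ has finitely many characters.** This is the standard rigidity argument. Consider the affine variety of associative multiplications on $Y$, with its action of $\mathrm{Aut}(Y)=(\mathbb C^\times)^\Lambda$. Tangent vectors at $\nu$ are Hochschild $2$-cocycles. If $\nu$ is separable they are coboundaries, hence tangent to the orbit, so the orbit is open. A variety has only finitely many disjoint nonempty open sets. Hence there are finitely many separable orbits.

Transporting $\nu$ by $(\lambda_a)\in\mathrm{Aut}(Y)$ multiplies the value at $w_a$ by $\lambda_a^{-N_a}$. So each orbit contains only finitely many multiplications for which all these values are $1$. By Step 2, $E$ has finitely many characters.

**Step 4: the forms.** Lemma 3.3 now gives a character $\chi$ of $E$ that is nonnegative on $E_+$. Let $\nu$ be the corresponding multiplication on $Y$. For $\xi,\eta\in V(b;\mathbf a)$, the morphism $\nu_n\circ(\xi\otimes\bar\eta):Y_b\to Y$ is a scalar multiple of the inclusion. Call this scalar $\mu(\xi,\eta)$. These forms have the following properties.

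* By commutativity, $\mu$ is braid-invariant.
* By associativity, for every $T$ the form $\mu$ is the orthogonal sum of the tensor products of the forms on the spaces $V(z;x,y)$. Different summands are orthogonal because $Y$ contains no $z\boxtimes\bar z'$ with $z\ne z'$.
* By the unit axiom, $\mu(\mathrm{id}_a,\mathrm{id}_a)=1$ on $V(a;\mathbf 1,a)$ and $V(a;a,\mathbf 1)$.
* By (3), $\mu$ is nonzero on each line $V(\mathbf 1;a,a^\vee)$.

Define $\langle\zeta,\zeta'\rangle=\mu(C\zeta,\zeta')$ on $V(c;a,b)$. Then (1) holds, and (H1) gives the assertions about braidings and units. It remains to prove positive definiteness.

For $\xi\in V(\mathbf 1;\mathbf a)$ we have $\langle\xi,\xi\rangle_T=\chi([\xi]_T)\ge0$. In particular $\langle\kappa,\kappa\rangle>0$ for $0\neq\kappa\in V(\mathbf 1;c,c^\vee)$. Taking $\xi=(\zeta\otimes\mathrm{id}_{c^\vee})\kappa$ gives $\langle\zeta,\zeta\rangle\ge0$ for all $\zeta\in V(c;a,b)$. So the form is Hermitian and positive semidefinite.

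To see that it is nondegenerate, let $0\ne\zeta\in V(c;a,b)$. Choose $\kappa:\mathbf 1\to a^\vee\otimes a$ and $e:a^\vee\otimes a\to\mathbf 1$ with $e\kappa=1$. By rigidity $(e\otimes\mathrm{id}_b)(\mathrm{id}_{a^\vee}\otimes\zeta)\neq0$. So there is $\eta\in V(b;a^\vee,c)$ such that $\xi=(\mathrm{id}_{a^\vee}\otimes\zeta)\eta$ satisfies $(e\otimes\mathrm{id}_b)\xi=\mathrm{id}_b$. Computing in the bracketing $s$ gives
$$\mu(\xi,\kappa\otimes\mathrm{id}_b)=\mu(\kappa,\kappa)\ne0.$$
In the bracketing $t$, the vector $\xi$ is the pure tensor of $\zeta$ and $\eta$. Hence $\mu(\zeta,\cdot)\ne0$. Since $C$ is invertible, $\langle\ ,\ \rangle$ is nondegenerate. ∎

## 4. The canonical algebra and its adjoint

In §§4–5, $\mathcal C$ is a pseudo-unitary fusion category with its positive spherical structure, and $K$ is its Grothendieck ring. The center $\mathcal B=Z(\mathcal C)$ is modular [Mü] and has $\dim=\mathrm{FPdim}$. So Theorem 3.1 applies to it.

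### The algebra $L$

Let $F:\mathcal B\to\mathcal C$ be the forgetful functor, $I$ its right adjoint, and $L=I(\mathbf 1)$. We use two known facts.

**(L1)** $L$ is a connected commutative algebra, with multiplication $m$ and unit $u$. The functor $I$ is an equivalence from $\mathcal C$ to the category of $L$-modules, and $\dim I(X)=D\dim X$ ([DMNO, Lemma 3.5], [EGNO, §9.2]). In particular $\dim L=D$, and *every nonzero $L$-module has dimension at least $D$*.

**(L2)** As an algebra, $F(L)$ is the direct product of the algebras $X_i\otimes X_i^*$. Let $\mathrm{ch}_i:F(L)\to\mathbf 1$ be the projection to the $i$-th factor followed by evaluation. The map $f\mapsto\mathrm{ch}_1\circ F(f)$ is a bijection $\mathrm{End}(L)\to\mathrm{Hom}(F(L),\mathbf 1)$. Sending $x_i$ to the preimage of $\mathrm{ch}_i$ gives an algebra isomorphism $K_{\mathbb C}\cong\mathrm{End}(L)$ [Sh, §§3–4].

We identify $K_{\mathbb C}$ with $\mathrm{End}(L)$ as algebras. Let $\epsilon:L\to\mathbf 1$ be the morphism with $\epsilon u=1$. Put
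$$\omega(f)=\epsilon fu,\qquad\mathrm{tr}(f)=D\,\tau(f).$$
The next lemma is known; compare [BJ, §3]. We include a proof to fix the normalizations.

**Lemma 4.1.** *$L$ is a Frobenius algebra with counit $\epsilon$. Its comultiplication $\Delta$ is cocommutative, and*
$$\omega(x_i)=d_i,\qquad m(x_i\otimes x_j)\Delta=\delta_{ij}\,\frac D{d_i}\,x_i.\tag{4}$$
*Consequently, for all $x,y\in\mathrm{End}(L)$,*
$$\omega\big(m(x\otimes 1)\Delta\big)=\mathrm{tr}(x),\qquad\mathrm{tr}\big(m(x\otimes y)\Delta\big)=\mathrm{tr}(x)\,\mathrm{tr}(y).\tag{5}$$

*Proof.* By connectedness $x_iu$ is a multiple of $u$. Applying $\mathrm{ch}_1$ gives $x_iu=d_iu$. So $e=u\epsilon$ is a nonzero idempotent with $x_ie=d_ie$ for all $i$. The only such element of $K_{\mathbb C}$ is $D^{-1}\sum_id_ix_i$. Hence
$$F(\epsilon)=\sum_i\epsilon_i,\qquad \epsilon_i=\frac{d_i}D\,\mathrm{ch}_i.$$
The pairing $\epsilon m$ is therefore nondegenerate, and $F(L)$ is the direct sum of the Frobenius algebras $(X_i\otimes X_i^*,\epsilon_i)$. The counit axiom gives $(\epsilon_i\otimes\epsilon_j)F(\Delta)=\delta_{ij}\epsilon_i$. Since $\mathrm{ch}_1$ is an algebra map,
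$$\mathrm{ch}_1\circ F\big(m(x_i\otimes x_j)\Delta\big)=(\mathrm{ch}_i\otimes\mathrm{ch}_j)F(\Delta)=\delta_{ij}\frac D{d_i}\mathrm{ch}_i.$$
This proves (4), and (5) follows by checking on basis elements. Finally, $\Delta$ is dual to the commutative multiplication $m$, so it is cocommutative. ∎

Put $L_a=\mathrm{Hom}(a,L)$, so that $\mathrm{End}(L)=\bigoplus_a\mathrm{End}(L_a)$. From now on we consider only labels with $L_a\ne0$. The trace $\tau$ is positive on nonzero idempotents. So there are numbers $t_a>0$ with
$$\mathrm{tr}(f)=\sum_at_a\mathrm{Tr}(f_a).$$
We have $t_{\mathbf 1}=\mathrm{tr}(u\epsilon)=1$ and $\mathrm{tr}(1)=D$.

### Adjoints

A *metric* on an object $W$ of $\mathcal B$ is a family of inner products on the spaces $\mathrm{Hom}(a,W)$, $a\in\Lambda$. A morphism $f$ between objects with metrics has an adjoint $f^\dagger$, computed on these spaces. We give $W\otimes W'$ the metric determined by
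$$\mathrm{Hom}(c,W\otimes W')=\bigoplus_{a,b}\mathrm{Hom}(a,W)\otimes\mathrm{Hom}(b,W')\otimes V(c;a,b)$$
and by Theorem 3.1. Then $(f\otimes f')^\dagger=f^\dagger\otimes f'^\dagger$, braidings are unitary, and the identifications $\mathbf 1\otimes W=W=W\otimes\mathbf 1$ are isometric.

Choose any metric on $L$ with $\|u\|=1$, so that $u^\dagger=\epsilon$. Until the last paragraph of §5, positivity in $\mathrm{End}(L)$ refers to $\dagger$.

**Lemma 4.2.** *Let $\delta$ be either $m^\dagger$ or $\Delta$. Then $(L,\delta,\epsilon)$ is a cocommutative coalgebra and $(L,\delta^\dagger,u)$ is a commutative algebra.*

*Proof.* Only the coassociativity of $m^\dagger$ and the associativity of $\Delta^\dagger$ need proof. The object $L^{\otimes3}$ has two metrics, from the bracketings $s$ and $t$. By (1) they satisfy $\langle\xi,\eta\rangle_t=\langle Q\xi,\eta\rangle_s$, where $Q$ acts on
$$\mathrm{Hom}(d,L^{\otimes3})=\bigoplus_{a,b,c}L_a\otimes L_b\otimes L_c\otimes V(d;a,b,c)$$
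as $C_s^{-1}C_t$ on the last factor. In particular $Q$ is self-adjoint for the metric $s$.

The morphisms
$$\phi=(\Delta\otimes1)\Delta=(1\otimes\Delta)\Delta,\qquad\psi=m(m\otimes1)=m(1\otimes m)$$
are braid-invariant. So (H3) gives $Q\phi=\phi$ and $\psi Q=\psi$. It follows that $\phi$ has the same adjoint for the two metrics, and so does $\psi$. Computing these adjoints in each bracketing gives
$$\Delta^\dagger(\Delta^\dagger\otimes1)=\Delta^\dagger(1\otimes\Delta^\dagger),\qquad(m^\dagger\otimes1)m^\dagger=(1\otimes m^\dagger)m^\dagger.\qquad∎$$

Choose orthonormal bases of the $L_a$ and unit vectors in the lines $V(\mathbf 1;a,a^\vee)$. An element of $\mathrm{Hom}(\mathbf 1,L\otimes L)=\bigoplus_aL_a\otimes L_{a^\vee}$ is then a family of matrices $(G_a)$, with the Hilbert–Schmidt inner product. The operator $x\otimes y$ acts by $G_a\mapsto x_aG_ay_{a^\vee}^{\mathsf T}$.

Write $m^\dagger u=(M_a)$ and $\Delta u=(N_a)$. The first identity in (5) reads $\sum_a\mathrm{Tr}(M_a^\dagger x_aN_a)=\sum_at_a\mathrm{Tr}(x_a)$. Hence
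$$N_aM_a^\dagger=t_a\cdot 1.\tag{6}$$
Since $L$ is self-dual, these matrices are square. By (6) they are invertible.

## 5. Proof of Theorem A

For $\delta\in\{m^\dagger,\Delta\}$ define a convolution on $\mathrm{End}(L)$ by
$$x\star_\delta y=\delta^\dagger(x\otimes y)\delta.$$
By Lemma 4.2 it is associative and commutative, with unit $u\epsilon$. The convolution of two positive elements is positive.

The following bound is the main use of pseudo-unitarity.

**Lemma 5.1.** *If $e\star_\delta e=e$ and $\omega(e)\ne0$, then $\omega(e)\ge1/D$.*

*Proof.* For $f\in\mathrm{End}(L)$ put
$$\Phi_f=(\delta^\dagger\otimes1)(1\otimes f\otimes1)(1\otimes\delta)\in\mathrm{End}(L\otimes L).$$
Lemma 4.2 gives $\Phi_{f'}\Phi_f=\Phi_{f\star_\delta f'}$, so $\Phi_e$ is idempotent. If $\delta=m^\dagger$, then $\Phi_f$ is a map of left $L$-modules. If $\delta=\Delta$, it is a map of right $L$-modules, by the Frobenius property. In both cases the image of $\Phi_e$ is an $L$-module.

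Compute the categorical trace of $\Phi_f$ by closing the first strand to the left and the second to the right. The result is $\ell\circ f\circ\varrho$, where $\ell:L\to\mathbf 1$ is the left partial trace of $\delta^\dagger$ and $\varrho:\mathbf 1\to L$ is the right partial trace of $\delta$. The unit and counit axioms give $\ell u=\epsilon\varrho=\dim L=D$. By connectedness, $\ell=D\epsilon$ and $\varrho=Du$.

So the image of $\Phi_e$ has dimension $D^2\omega(e)\ne0$. By (L1), this dimension is at least $D$. ∎

Next we apply Perron–Frobenius theory to the convolution. This idea was used for algebras in C\*-tensor categories in [CGGH].

**Lemma 5.2.** *For $\delta\in\{m^\dagger,\Delta\}$ there are positive invertible $g,k\in\mathrm{End}(L)$ such that:*

1. *$\chi(f)=\mathrm{tr}(kf)$ is a unital character for $\star_\delta$;*
2. *$\chi(f)=\omega(f\star_\delta g)$ for all $f$;*
3. *$\mathrm{tr}(kg)\le D$.*

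*If $\delta u=(G_a)$, then property 2 is equivalent to*
$$t_ak_a=G_a\,g_{a^\vee}^{\mathsf T}\,G_a^\dagger\qquad\text{for all }a.\tag{7}$$

*Proof.* In the matrix notation,
$$\omega(x\star_\delta y)=\sum_a\mathrm{Tr}\big(x_aG_ay_{a^\vee}^{\mathsf T}G_a^\dagger\big).$$
This gives the equivalence with (7). Since the $G_a$ are invertible, it also gives
$$\omega(f\star_\delta1)>0\qquad\text{for all }f\ge0,\ f\ne0,\tag{8}$$
where $1=\mathrm{id}_L$.

Apply Lemma 3.2 to the positive cone of $\mathrm{End}(L)$ and the operators of convolution by positive elements. We get $g\ge0$, $g\neq0$, with $f\star_\delta g=\chi(f)g$ for all $f$. Here $\chi$ is a unital character that is nonnegative on positive elements.

By (8), $\chi(1)\omega(g)=\omega(g\star_\delta1)>0$. Rescale $g$ so that $\omega(g)=1$. Then $\chi(f)=\omega(f\star_\delta g)$.

Every positive $y$ satisfies $y\ge\omega(y)u\epsilon$, and hence $\chi(y)\ge\omega(y)$. So for $f\ge0$, $f\ne0$,
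$$\chi(f)\chi(1)=\chi(f\star_\delta1)\ge\omega(f\star_\delta1)>0.$$
Thus $\chi(f)=\mathrm{tr}(kf)$ with $k$ positive and invertible. By (7), $g$ is invertible too.

Finally, $e=g/\chi(g)$ is a convolution idempotent with $\omega(e)=1/\chi(g)$. Lemma 5.1 gives $\chi(g)\le D$. ∎

**Theorem 5.3.** *There is a metric on $L$ with $\|u\|=1$ for which $\Delta=m^\dagger$.*

*Proof.* **Step 1: choice of the metric.** Let $(g_0,k_0)$ be given by Lemma 5.2 for $\delta=m^\dagger$. Replace the metric on $L$ by $\langle k_0\,\cdot\,,\cdot\rangle$. Since $\mathrm{tr}(k_0u\epsilon)=1$, we have $k_0u=u$, so $u$ still has norm one.

The new adjoint of $m$ is $(k_0\otimes k_0)^{-1}m^\dagger k_0$. Hence $f\mapsto fk_0$ is an isomorphism from the old convolution to the new one. It carries the old positive cone onto the new one, and it preserves $\omega$.

From now on we use the new metric. For $\delta=m^\dagger$, the conclusions of Lemma 5.2 hold with $k=1$ and $g=g_0k_0$. Explicitly,
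$$\mathrm{tr}\big(m(x\otimes y)m^\dagger\big)=\mathrm{tr}(x)\,\mathrm{tr}(y),\qquad g_{a^\vee}^{\mathsf T}=t_a(M_a^\dagger M_a)^{-1},\qquad\mathrm{tr}(g)\le D.\tag{9}$$

Let $(g',k')$ be given by Lemma 5.2 for $\delta=\Delta$, in the same metric. By (6) and (7),
$$(g'_{a^\vee})^{\mathsf T}=t_a^{-1}M_a^\dagger k'_aM_a,\qquad\mathrm{tr}(k'g')\le D.\tag{10}$$

**Step 2: $k'\ge1$.** Let $\lambda>0$ be the least eigenvalue of $k'$, and let $p$ be its spectral projection. Give $\mathrm{Hom}(L,L\otimes L)$ the inner product $(\phi,\psi)=\mathrm{tr}(\psi^\dagger\phi)$. Put
$$\phi=(p\otimes p)\Delta,\qquad\psi=(p\otimes p)m^\dagger.$$
By (5) and (9),
$$(\phi,\psi)=\|\psi\|^2=\mathrm{tr}(p)^2.\tag{11}$$
Since $k'\ge\lambda$ and $\mathrm{tr}(k'\,\cdot)$ is a character for $\star_\Delta$,
$$\|\phi\|^2=\mathrm{tr}(p\star_\Delta p)\le\lambda^{-1}\mathrm{tr}\big(k'(p\star_\Delta p)\big)=\lambda^{-1}\mathrm{tr}(k'p)^2=\lambda\,\mathrm{tr}(p)^2.\tag{12}$$
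The Cauchy–Schwarz inequality now gives $\lambda\ge1$.

**Step 3: $k'=1$.** Since $k'\ge1$, formulas (9) and (10) give $g'\ge g^{-1}$. Therefore
$$2D\ \ge\ \mathrm{tr}(g)+\mathrm{tr}(k'g')\ \ge\ \mathrm{tr}(g)+\mathrm{tr}(g')\ \ge\ \mathrm{tr}(g+g^{-1})\ \ge\ 2\,\mathrm{tr}(1)=2D.$$
Equality holds throughout, so $\mathrm{tr}((k'-1)g')=0$. As $k'-1\ge0$ and $g'$ is positive and invertible, $k'=1$.

Thus $\lambda=1$ and $p=1$. By (11) and (12),
$$\|\Delta-m^\dagger\|^2\le D^2-2D^2+D^2=0.\qquad∎$$

*Proof of Theorem A.* Use the metric of Theorem 5.3, and give $L^{\otimes n}$ the metric of the left-nested bracketing. Let $v_1=u$ and $v_{n+1}=(\Delta\otimes1^{\otimes(n-1)})v_n$. Since $\Delta^\dagger=m$, the adjoint $v_n^\dagger$ is the $n$-fold multiplication followed by $\epsilon$.

The algebra $\mathrm{End}(L)^{\otimes n}$ acts on the Hilbert space $\mathrm{Hom}(\mathbf 1,L^{\otimes n})$ by a $\dagger$-representation. So $z\mapsto v_n^\dagger zv_n$ is a positive functional on it. By (4), its value at $x_{i_1}\otimes\dots\otimes x_{i_n}$ is $D^{n-1}d_i^{\,2-n}$ if all the indices equal $i$, and is zero if they are not all equal. Hence
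$$v_n^\dagger zv_n=D^{n-1}\tau^{\otimes n}(\Pi_nz)\qquad\text{for all }z.$$
The trace $\tau^{\otimes n}$ is faithful and positive for $\dagger$, because all $t_a>0$. So $\Pi_n$ is positive for $\dagger$, and its spectrum lies in $[0,\infty)$.

The spectrum does not depend on the involution. Since $\Pi_n$ is self-adjoint for the standard involution of $K_{\mathbb C}^{\otimes n}$, it is positive for that involution too. ∎

## 6. The converse and the corollaries

*Proof of Theorem B.* Put $c_i=\dim X_i$. These numbers are real and nonzero, with $|c_i|\le d_i$, and the global dimension is $\sum_ic_i^2$ [ENO05]. So the category is pseudo-unitary exactly when $|c_i|=d_i$ for all $i$.

Suppose that $c_i=s_id_i$ with $s_i=\pm1$. Both $c$ and $d$ are characters of $K$, so $s_is_j=s_k$ whenever $x_k$ occurs in $x_ix_j$. Thus $x_i\mapsto s_ix_i$ is a \*-automorphism of $K_{\mathbb C}$. Applying it to one factor of $\Pi_3\ge0$ gives $\sum_ic_i^{-1}x_i^{\otimes3}\ge0$.

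Conversely, assume this inequality. Applying the character $d$ to one factor gives
$$U=\sum_i\frac{d_i}{c_i}\,x_i\otimes x_i\ge0.$$
The map $y\mapsto(\tau\otimes\mathrm{id})((y\otimes1)U)$ is then positive and unital, hence a contraction. It sends $x_{i^*}$ to $(d_i/c_i)x_i$. Since $\|x_{i^*}\|=\|x_i\|$, we get $d_i\le|c_i|$ for all $i$. ∎

*Proof of Corollary C.* Any complex categorification is pseudo-unitary [ENO05, Proposition 8.24], so Theorem A applies. For any fusion ring, $\Pi_3\ge0$ is equivalent to complete positivity of the unital map $x_i\mapsto d_i^{-1}x_i\otimes x_i$ [HLPW, §3.2]. This map is therefore positive and has norm one. By [LPW, §§3 and 5], its positivity gives the Schur product property and the sum-set estimate on the dual, and the norm bound gives Young's inequality. ∎

*Proof of Corollary D.* The census reported in [LPRV, §1] lists $505$ non-pointed simple integral fusion rings of Frobenius type. It includes all those of rank at most $8$ with $D\le20000$. Eight of the $505$ are character rings of groups, and $477$ violate $\Pi_3\ge0$. By Corollary C, none of these $477$ has a complex categorification.

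Of the remaining $20$ rings, only $\mathcal F_{210}$ and $\mathcal F_{660}$ have rank at most $8$. Neither has a categorification in characteristic zero [LPRV]. The character rings of rank at most $8$ in the census are those of the four groups in the statement. ∎
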